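\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Model set diffraction and Poisson summation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Richard and Strungaru that the diffraction formula for model sets with Riemann integrable weights is equivalent to the Poisson Summation Formula for the underlying lattice. The autocorrelation is read off from a step function, and both directions of the equivalence then follow from a single extension argument. The proof applies to arbitrary locally compact abelian groups.
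\end{abstract}

\maketitle

\section{Introduction}

A model set is obtained from a lattice $\cL\subset G\times H$ by projecting to $G$ those lattice points whose $H$-coordinate lies in a given window. These sets go back to Meyer \cite{Me} and have become the standard mathematical description of quasicrystals, see \cite{BG}. They owe this role to the diffraction formula: for a regular window the diffraction is pure point, it lives on the projected dual lattice, and its intensities are given by the Fourier transform of the window.

Hof \cite{Hof} computed the Bragg peaks in Euclidean space. For locally compact abelian (LCA) groups, the formula was proved by Schlottmann \cite{S00} with dynamical systems and by Baake and Moody \cite{BM} with almost periodicity. Richard and Strungaru \cite{RS} then showed that it is equivalent to the Poisson Summation Formula (PSF) for $\cL$. They pass from the lattice PSF to a PSF for smooth weights, then to Fourier--Bohr coefficients, then to the density formula for smooth and for Riemann integrable weights, and finally to the autocorrelation. Their converse is a separate localisation argument in four steps. The forward route is also taken in \cite{RS2} and, with Wiener amalgams, in \cite{FRSS}.

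In this article we replace this chain by two observations. First, spread the weight of each lattice point over its tile in a lattice tiling of $G\times H$. The autocorrelation coefficients of a finite sample are then, up to the factor $\dens(\cL)$, values of $S*\widetilde S$ for the resulting step function $S$. If the tile is thin in the direction of $H$, then $S$ is close to a product function, and the autocorrelation can be read off. Second, the lattice PSF and the diffraction formula are one quadratic identity on two classes of test functions. This identity extends by continuity from tensor products to both classes, which gives both implications at once.

The equivalence is thus proved without Fourier--Bohr coefficients, ergodic theorems or a prior density formula, and without the theorems of Bochner and Plancherel. Beyond basic integration theory, it needs only the Stone--Weierstrass theorem.

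Several ingredients are known. Counting lattice points by tiles is due to Gauss. Thin fundamental domains were used by Pogorzelski, Richard and Strungaru \cite[Sec.~7]{PRS} for a geometric proof of the density formula; an earlier geometric proof is Schlottmann's \cite{S98}. Baake \cite{Ba} interpolated autocorrelation coefficients on a lattice by smearing out the points. Bj\"orklund, Hartnick and Pogorzelski evaluated the quadratic identity on a test function times a window, finding the autocorrelation by unique ergodicity \cite{BHP1} and its transform by Parseval's equation \cite[Sec.~4.4]{BHP3}. What we add is the direct passage from thin tiles to the autocorrelation in Proposition~\ref{prop:ac}, and the treatment of both implications by Proposition~\ref{prop:ext}.

The article is organised as follows. Section~\ref{sec:diff} fixes the terminology. Section~\ref{sec:ft} contains the extension argument, and Section~\ref{sec:wms} contains the step function estimate. In Section~\ref{sec:main} we compute the autocorrelation and prove the main result, Theorem~\ref{thm:main}. We end with a remark on weak model sets.

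\section{Notions from diffraction theory}\label{sec:diff}

The letters $G$, $H$, $X$ denote LCA groups. We write $\theta_X$ for a Haar measure on $X$, with the product measure on $G\times H$, and $\widehat X$ for the dual group. Measures are complex Radon measures. A measure $\mu$ is \emph{translation bounded}, written $\mu\in\cM^\infty(X)$, if $\sup_x|\mu|(x+K)<\infty$ for every compact $K$.

Let $B_c(X)$ be the space of bounded, Haar measurable, compactly supported functions, and let $C_c(X)$ be the subspace of continuous ones. For $f\in B_c(X)$ put $\|f\|_\infty=\sup|f|$, $\widetilde f(x)=\overline{f(-x)}$ and $\check f(\chi)=\int\chi f\dd\theta_X$. For $f,g\in B_c(X)$, the function
\[
(f*\widetilde g)(x)=\int_X f(y)\,\overline{g(y-x)}\dd\theta_X(y)
\]
lies in $C_c(X)$. By H\"older's inequality it is bounded by each of $\|f\|_2\|g\|_2$, $\|f\|_1\|g\|_\infty$ and $\|f\|_\infty\|g\|_1$. We write $(f\otimes g)(s,t)=f(s)g(t)$.

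For compact $A,K\subset X$, the \emph{van Hove boundary} is
\[
\partial^KA=\big((K+A)\cap\overline{A^c}\big)\cup\big((K+\overline{A^c})\cap A\big).
\]
Directly from this definition,
\begin{equation}\label{eq:bd}
|1_A(s-k)-1_A(s)|\le 1_{\partial^KA}(s)\qquad(s\in X,\ k\in K).
\end{equation}
A \emph{van Hove net} is a net $(A_i)$ of compact sets of positive measure such that $\theta_X(\partial^KA_i)/\theta_X(A_i)\to0$ for every compact $K$. Such nets always exist \cite{PRS}, and in $\sigma$-compact groups one may use sequences \cite{S00}.

\begin{defi}[Autocorrelation]
A measure $\omega\in\cM^\infty(X)$ has \emph{autocorrelation} $\gamma$ if, along every van Hove net,
\[
\frac1{\theta_X(A_i)}\,\omega|_{A_i}*\widetilde{\omega|_{A_i}}\longrightarrow\gamma\qquad\text{vaguely}.
\]
Here $\widetilde\mu(f)=\overline{\mu(\widetilde f)}$. The Fourier transform $\widehat\gamma$, defined below, is the \emph{diffraction} of $\omega$.
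\end{defi}

\section{Fourier transforms of measures}\label{sec:ft}

\subsection{Transformability}

We use the same definition as \cite{RS}. It is due to Argabright and Gil de Lamadrid \cite{AG}, who also show that the transform is unique.

\begin{defi}[Fourier transform]\label{def:ft}
A measure $\mu$ on $X$ is \emph{transformable}, with transform the measure $\widehat\mu$ on $\widehat X$, if every $f\in C_c(X)$ satisfies $\check f\in L^2(|\widehat\mu|)$ and
\[
\langle\mu,f*\widetilde f\rangle=\langle\widehat\mu,|\check f|^2\rangle .
\]
\end{defi}

The following standard observation, compare \cite[Thm.~2.5]{AG}, saves us from checking that a candidate transform is a measure.

\begin{lemma}\label{lem:tb}
Let $\mu$ be a measure on $X$, and let $\nu=\sum_jc_j\delta_{\chi_j}$ be a formal sum on $\widehat X$ with all $c_j\ge0$. If $\langle\mu,f*\widetilde f\rangle=\sum_jc_j|\check f(\chi_j)|^2$ for all $f\in C_c(X)$, then $\nu\in\cM^\infty(\widehat X)$ and $\widehat\mu=\nu$.
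\end{lemma}

\begin{proof}
Take $f\in C_c(X)$ with $\int f\dd\theta_X=2$. Then $|\check f|\ge1$ on a neighbourhood $N$ of the trivial character. For any $\chi\in\widehat X$, the hypothesis applied to $\overline\chi f$ gives
\[
\nu(\chi N)\le\langle\mu,\overline\chi\cdot(f*\widetilde f)\rangle\le\langle|\mu|,|f*\widetilde f|\rangle .
\]
This bound does not depend on $\chi$, and every compact set is covered by finitely many translates of $N$.
\end{proof}

\subsection{The lattice PSF}

Let $\cL$ be a lattice in $X$, that is, a discrete co-compact subgroup, and let $\delta_\cL=\sum_{\ell\in\cL}\delta_\ell$. The \emph{dual lattice} $\cL_0\subset\widehat X$ consists of the characters that are trivial on $\cL$. A \emph{fundamental domain} is a relatively compact Borel set $F$ that meets each coset of $\cL$ exactly once. All fundamental domains have the same measure, and $\dens(\cL)=1/\theta_X(F)$. The \emph{lattice PSF} is the statement
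\begin{equation}\label{eq:psf}
\widehat{\delta_\cL}=\dens(\cL)\cdot\delta_{\cL_0}.
\end{equation}

\begin{remark}[Validity of the PSF]\label{rem:psf}
We recall the classical proof of \eqref{eq:psf}. It is not used in deriving the equivalence. For $f\in B_c(X)$ put $p=\sum_{\ell\in\cL}f(\cdot+\ell)$. Since the translates of $F$ tile $X$,
\[
\int_F|p|^2\dd\theta_X=\int_Xf\,\overline p\dd\theta_X=\langle\delta_\cL,f*\widetilde f\rangle,
\qquad
\int_F\chi\,p\dd\theta_X=\check f(\chi)\quad(\chi\in\cL_0).
\]
The elements of $\cL_0$ are the characters of the compact group $X/\cL$. Hence they form an orthogonal basis of $L^2(F)$, each with squared norm $\theta_X(F)$. Parseval's equation now gives $\langle\delta_\cL,f*\widetilde f\rangle=\dens(\cL)\sum_{\chi\in\cL_0}|\check f(\chi)|^2$.
\end{remark}

\subsection{Test functions on a product group}

The next result makes no reference to a lattice.

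\begin{prop}[Extension from tensor products]\label{prop:ext}
Let $\mu$ be a measure on $G\times H$, and let $\nu$ be a positive measure on $\widehat G\times\widehat H$. If
\begin{equation}\label{eq:quad}
\langle\mu,\Phi*\widetilde\Phi\rangle=\langle\nu,|\check\Phi|^2\rangle
\end{equation}
holds for all $\Phi=f\otimes g$ with $f\in C_c(G)$ and $g\in C_c(H)$, then it holds for all $\Phi\in B_c(G\times H)$.
\end{prop}

\begin{proof}
Polarising first in $f$ and then in $g$ gives $\langle\mu,\Phi*\widetilde\Psi\rangle=\langle\nu,\check\Phi\,\overline{\check\Psi}\rangle$ for any two such tensors $\Phi,\Psi$. Hence \eqref{eq:quad} holds for finite sums of tensors.

Now let $\Phi\in B_c(G\times H)$ vanish outside $O=U\times V$, where $U$ and $V$ are open and relatively compact. By the Stone--Weierstrass theorem and the density of $C_c(O)$ in $L^2(O)$, there are finite sums $\Phi_k$ of tensors, supported in $O$, with $\|\Phi_k-\Phi\|_2\to0$. For all $\Psi,\Psi'\in B_c(G\times H)$ vanishing outside $O$ we have
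\[
|\langle\mu,\Psi*\widetilde{\Psi'}\rangle|\le|\mu|(\overline{O-O})\,\|\Psi\|_2\,\|\Psi'\|_2 .
\]
So the left side of \eqref{eq:quad} for $\Phi_k$ converges to that for $\Phi$. The same bound, together with \eqref{eq:quad} for $\Phi_k-\Phi_l$, shows that $(\check\Phi_k)$ is a Cauchy sequence in $L^2(\nu)$. Its limit is $\check\Phi$, because $\|\check\Phi_k-\check\Phi\|_\infty\le\|\Phi_k-\Phi\|_1\to0$. So the right side converges as well.
\end{proof}

\section{Weighted model sets and step functions}\label{sec:wms}

\subsection{Cut-and-project schemes and weight functions}

\begin{defi}[Weighted model set]
A \emph{cut-and-project scheme} $(G,H,\cL)$ consists of a lattice $\cL\subset G\times H$ that projects injectively to $G$ and densely to $H$. For functions $h$ on $H$ and $u$ on $\widehat H$ we consider the formal sums
\[
\omega_h=\sum_{(x,y)\in\cL}h(y)\,\delta_x,\qquad
\omega_u=\sum_{(\chi,\eta)\in\cL_0}u(\eta)\,\delta_\chi .
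\]
If $\omega_h$ is a measure, it is called a \emph{weighted model set}.
\end{defi}

We fix such a scheme from now on and write $d=\dens(\cL)$. Injectivity will never be used.

\begin{remark}[Uniform translation boundedness]\label{rem:utb}
Let $C\subset G\times H$ be compact. Any translate of $C$ contains at most $\sharp(\cL\cap(C-C))<\infty$ lattice points, as one sees by subtracting one of these points from all of them. Thus $\delta_\cL\in\cM^\infty(G\times H)$. For $h\in B_c(H)$ and compact $K\subset G$, the choice $C=K\times\supp(h)$ gives
\[
\sup_{s\in G,\;t\in H}|\omega_{h(\cdot-t)}|(s+K)\le\|h\|_\infty\cdot\sharp(\cL\cap(C-C))<\infty .
\]
In the terminology of \cite{RS}, this says that $\omega_h$ is \emph{uniformly translation bounded}.
\end{remark}

A real function $h$ on $H$ is \emph{Riemann integrable} if there are $h_1,h_2\in C_c(H)$ with $h_1\le h\le h_2$ and $\int(h_2-h_1)\dd\theta_H$ arbitrarily small. A complex function is Riemann integrable if its real and imaginary parts are. This class lies between $C_c(H)$ and $B_c(H)$. It contains $1_W$ for every relatively compact $W$ with $\theta_H(\partial W)=0$, so regular model sets are covered. We use Riemann integrability only through the usual oscillation criterion.

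\begin{lemma}\label{lem:osc}
Let $h$ be Riemann integrable and $\eps>0$. Then there are a zero neighbourhood $V\subset H$ and a function $\rho\in B_c(H)$ with $\|\rho\|_1\le\eps$ such that
\[
|h(t-v)-h(t)|\le\rho(t)\qquad(t\in H,\ v\in V).
\]
\end{lemma}

\begin{proof}
We may assume that $h$ is real. Take $h_1\le h\le h_2$ as above with $\int(h_2-h_1)\dd\theta_H\le\eps/2$, a compact neighbourhood $W$ of $\supp(h_1)\cup\supp(h_2)$, and $\alpha>0$ with $4\alpha\,\theta_H(W)\le\eps$. By uniform continuity there is $V$ such that $|h_j(t-v)-h_j(t)|\le\alpha1_W(t)$ for $t\in H$, $v\in V$ and $j=1,2$. Then both $h(t)$ and $h(t-v)$ lie between $(h_1-\alpha1_W)(t)$ and $(h_2+\alpha1_W)(t)$. Put $\rho=h_2-h_1+2\alpha1_W$.
\end{proof}

\subsection{Step functions on thin tiles}

The following lemma, compare \cite[Sec.~7]{PRS}, is the only place where the dense projection enters.

\begin{lemma}[Thin fundamental domains]\label{lem:thin}
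For every zero neighbourhood $V\subset H$ there are a compact set $K\subset G$ and a fundamental domain $F\subset K\times V$ of $\cL$.
\end{lemma}

\begin{proof}
Choose an open, relatively compact zero neighbourhood $O\subset G\times V$ with $(O-O)\cap\cL=\{0\}$. Since $\cL$ projects densely to $H$, the open sets $\cL+(s,0)+O$ with $s\in G$ cover $G\times H$. As $\cL$ is co-compact, finitely many of them suffice, say $\cL+O_1,\dots,\cL+O_n$ with $O_j=(s_j,0)+O$. Each $O_j$ meets each coset of $\cL$ at most once. Hence
\[
F=\bigcup_{j=1}^n\Big(O_j\setminus\bigcup_{i<j}(\cL+O_i)\Big)
\]
is a fundamental domain. It is a relatively compact subset of $G\times V$.
\end{proof}

Given a compact set $A\subset G$, a weight $h\in B_c(H)$ and a fundamental domain $F$, we define
\begin{equation}\label{eq:step}
\Phi_A=1_A\otimes h,\qquad S_A=\sum_{\ell\in\cL}\Phi_A(\ell)\,1_{\ell+F}.
\end{equation}
The sum is finite, and both functions are bounded by $\|h\|_\infty$.

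\begin{lemma}[Step function estimate]\label{lem:step}
Let $h$ be Riemann integrable and $\eps>0$. Then there are a fundamental domain $F$ and a compact set $K\subset G$ such that, for all compact $A\subset G$,
\[
\|S_A-\Phi_A\|_1\le\eps\,\theta_G(A)+(\|h\|_1+\eps)\,\theta_G(\partial^KA).
\]
\end{lemma}

\begin{proof}
Take $V$ and $\rho$ from Lemma~\ref{lem:osc}, and $F\subset K\times V$ from Lemma~\ref{lem:thin}. Write a point of $G\times H$ as $(s,t)=\ell+(k,v)$ with $\ell\in\cL$ and $(k,v)\in F$. Then $S_A(s,t)=1_A(s-k)h(t-v)$. By \eqref{eq:bd},
\begin{align*}
|S_A-\Phi_A|(s,t)&\le1_A(s)\,|h(t-v)-h(t)|+|1_A(s-k)-1_A(s)|\,|h(t-v)|\\
&\le1_A(s)\,\rho(t)+1_{\partial^KA}(s)\,\big(|h(t)|+\rho(t)\big).
\end{align*}
Integrating over $G\times H$ gives the claim.
\end{proof}

\section{Autocorrelation and diffraction of weighted model sets}\label{sec:main}

\subsection{The autocorrelation}

\begin{prop}\label{prop:ac}
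If $h:H\to\mathbb C$ is Riemann integrable, then $\omega_h$ has autocorrelation $\gamma=d\cdot\omega_{h*\widetilde h}\in\cM^\infty(G)$.
\end{prop}

\begin{proof}
Let $A\subset G$ be compact. Since $\omega_h|_A=\sum_{(x,y)\in\cL}\Phi_A(x,y)\,\delta_x$, we have
\[
\omega_h|_A*\widetilde{\omega_h|_A}=\sum_{(z,w)\in\cL}c_A(z,w)\,\delta_z,
\qquad c_A(m)=\sum_{\ell\in\cL}\Phi_A(\ell)\,\overline{\Phi_A(\ell-m)} .
\]
Fix $\eps>0$ and take $F$ from Lemma~\ref{lem:step}. For $m=(z,w)\in\cL$, the function $S_A\cdot\overline{S_A(\cdot-m)}$ has the constant value $\Phi_A(\ell)\overline{\Phi_A(\ell-m)}$ on the tile $\ell+F$, which has measure $1/d$. Hence
\[
c_A(m)=d\cdot(S_A*\widetilde{S_A})(m).
\]
On the other hand, $(\Phi_A*\widetilde{\Phi_A})(m)=\theta_G(A\cap(z+A))\cdot(h*\widetilde h)(w)$. Replacing $S_A$ by $\Phi_A$ in one factor at a time, we obtain
\begin{equation}\label{eq:key}
\big|c_A(m)-d\,\theta_G(A\cap(z+A))\,(h*\widetilde h)(w)\big|\le2d\,\|h\|_\infty\,\|S_A-\Phi_A\|_1 .
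\end{equation}

Now let $(A_i)$ be a van Hove net. By \eqref{eq:bd} we have $\theta_G(A_i\cap(z+A_i))/\theta_G(A_i)\to1$. So \eqref{eq:key} and Lemma~\ref{lem:step} give
\[
\limsup_i\Big|\frac{c_{A_i}(m)}{\theta_G(A_i)}-d\,(h*\widetilde h)(w)\Big|\le2d\,\|h\|_\infty\,\eps .
\]
The left side does not depend on $F$ or $\eps$, so it is zero.

Both $c_A(z,w)$ and $(h*\widetilde h)(w)$ vanish unless $w$ lies in the compact set $\supp(h)-\supp(h)$. A test function in $C_c(G)$ therefore involves only finitely many $m\in\cL$, the same ones for all $i$, and vague convergence follows. The limit is translation bounded by Remark~\ref{rem:utb}.
\end{proof}

\subsection{The diffraction formula}

We can now prove the main theorem of \cite{RS}. There $G$ is assumed to be $\sigma$-compact. Since we average over nets, we do not need this assumption.

\begin{theorem}[Diffraction formula and lattice PSF]\label{thm:main}
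For a cut-and-project scheme $(G,H,\cL)$ with dual lattice $\cL_0$, the following are equivalent.
\begin{itemize}
\item[(i)] The measure $\delta_\cL\in\cM^\infty(G\times H)$ is transformable, with $\widehat{\delta_\cL}=\dens(\cL)\cdot\delta_{\cL_0}$.
\item[(ii)] The measure $\delta_\cL$ has the translation bounded autocorrelation and diffraction
\[
\gamma=\dens(\cL)\cdot\delta_\cL,\qquad\widehat\gamma=\dens(\cL)^2\cdot\delta_{\cL_0}.
\]
\item[(iii)] For each Riemann integrable $h:H\to\mathbb C$, the measure $\omega_h$ is uniformly translation bounded and has the translation bounded autocorrelation and diffraction
\[
\gamma=\dens(\cL)\cdot\omega_{h*\widetilde h},\qquad\widehat\gamma=\dens(\cL)^2\cdot\omega_{|\check h|^2}.
\]
\end{itemize}
All three statements hold. In particular, $\omega_h$ is pure point diffractive whenever $h$ is Riemann integrable.
\end{theorem}

\begin{proof}
The assertions about $\delta_\cL$, $\omega_h$ and $\gamma$ hold unconditionally, by Remark~\ref{rem:utb} and Proposition~\ref{prop:ac}. For (ii), apply that proposition to the scheme $(G\times H,\{0\},\cL)$ with $h=1$. It remains to compare the assertions about Fourier transforms. Those in (i) and (ii) differ only by the factor $d$, so (i) and (ii) are equivalent.

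Consider the identity
\begin{equation}\label{eq:P}
\langle\delta_\cL,\Phi*\widetilde\Phi\rangle=d\sum_{\xi\in\cL_0}|\check\Phi(\xi)|^2 .
\end{equation}
By Definition~\ref{def:ft}, statement (i) says that \eqref{eq:P} holds for all $\Phi\in C_c(G\times H)$. For $\Phi=f\otimes h$, the identity reads
\[
\langle\omega_{h*\widetilde h},f*\widetilde f\rangle=d\sum_{(\chi,\eta)\in\cL_0}|\check h(\eta)|^2\,|\check f(\chi)|^2 .
\]
So by Lemma~\ref{lem:tb}, statement (iii) says that \eqref{eq:P} holds for all $\Phi=f\otimes h$ with $f\in C_c(G)$ and $h$ Riemann integrable.

Each of these two classes of test functions contains all tensors $f\otimes g$ with $f\in C_c(G)$ and $g\in C_c(H)$, and each is contained in $B_c(G\times H)$. By Proposition~\ref{prop:ext} with $\mu=\delta_\cL$ and $\nu=d\cdot\delta_{\cL_0}$, validity of \eqref{eq:P} on either class implies validity on the other. Thus (i) and (iii) are equivalent.

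Finally, (i) holds by Remark~\ref{rem:psf}, and $\omega_{|\check h|^2}$ is a sum of point masses.
\end{proof}

\begin{remark}
For the diffraction formula alone, Proposition~\ref{prop:ext} can be skipped, since Remark~\ref{rem:psf} gives \eqref{eq:P} on all of $B_c(G\times H)$. The density formula comes out as a by-product: since $\omega_h(A)=d\int S_A\dd\theta_{G\times H}$, Lemma~\ref{lem:step} shows that $\omega_h(t+A_i)/\theta_G(A_i)\to d\int h\dd\theta_H$ uniformly in $t\in G$.
\end{remark}

\subsection{Weak model sets of maximal density}

The same argument yields the diffraction formula of \cite{BHS}, see also \cite{KR}. Let $W\subset H$ be relatively compact and measurable, and put $g=1_{\overline W}$. Assume that $\omega_{1_W}(A_i)/\theta_G(A_i)\to d\,\theta_H(\overline W)$ along some van Hove net.

Take an open zero neighbourhood $V$ and a fundamental domain $F\subset K\times V$, where $K$ is compact and $0\in K$. Form $S_A$ from the weight $1_W$ as in \eqref{eq:step}. Both $S_A$ and $1_A\otimes g$ are indicator functions of subsets of $(A+K)\times(\overline W+V)$. Their integrals are $\omega_{1_W}(A)/d$ and $\theta_G(A)\,\theta_H(\overline W)$, respectively. Since $\theta_G(A_i+K)/\theta_G(A_i)\to1$, we get
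\[
\limsup_i\frac{\|S_{A_i}-1_{A_i}\otimes g\|_1}{\theta_G(A_i)}\le2\big(\theta_H(\overline W+V)-\theta_H(\overline W)\big).
\]
By outer regularity, the right side is arbitrarily small for suitable $V$. With this estimate in place of Lemma~\ref{lem:step}, the proof of Proposition~\ref{prop:ac} shows that $\omega_{1_W}$ has autocorrelation $d\cdot\omega_{g*\widetilde g}$ along the given net. Its diffraction is $d^2\cdot\omega_{|\check g|^2}$, by \eqref{eq:P} for $\Phi=f\otimes g$ and Lemma~\ref{lem:tb}.

\begin{thebibliography}{99}

\bibitem{AG} L.~Argabright and J.~Gil de Lamadrid, \emph{Fourier analysis of unbounded measures on locally compact abelian groups}, Mem. Amer. Math. Soc. 145 (1974).

\bibitem{Ba} M.~Baake, \emph{Diffraction of weighted lattice subsets}, Canad. Math. Bull. 45 (2002), 483--498.

\bibitem{BG} M.~Baake and U.~Grimm, \emph{Aperiodic Order. Vol.~1: A Mathematical Invitation}, Cambridge University Press, 2013.

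\bibitem{BHS} M.~Baake, C.~Huck and N.~Strungaru, \emph{On weak model sets of extremal density}, Indag. Math. 28 (2017), 3--31.

\bibitem{BM} M.~Baake and R.V.~Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. 573 (2004), 61--94.

\bibitem{BHP1} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, \emph{Aperiodic order and spherical diffraction, I: Auto-correlation of model sets}, arXiv:1602.08928.

\bibitem{BHP3} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, \emph{Aperiodic order and spherical diffraction, III: The shadow transform and the diffraction formula}, arXiv:2002.05618.

\bibitem{FRSS} H.G.~Feichtinger, C.~Richard, C.~Schumacher and N.~Strungaru, \emph{Twice Fourier transformable measures and diffraction theory}, arXiv:2411.14987.

\bibitem{Hof} A.~Hof, \emph{On diffraction by aperiodic structures}, Commun. Math. Phys. 169 (1995), 25--43.

\bibitem{KR} G.~Keller and C.~Richard, \emph{Dynamics on the graph of the torus parametrization}, Ergodic Theory Dynam. Systems 38 (2018), 1048--1085.

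\bibitem{Me} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{PRS} F.~Pogorzelski, C.~Richard and N.~Strungaru, \emph{Leptin densities in amenable groups}, J. Fourier Anal. Appl. 28 (2022), 85; arXiv:2107.04760.

\bibitem{RS} C.~Richard and N.~Strungaru, \emph{Pure point diffraction and Poisson summation}, Ann. Henri Poincar\'e 18 (2017), 3903--3931; arXiv:1512.00912.

\bibitem{RS2} C.~Richard and N.~Strungaru, \emph{A short guide to pure point diffraction in cut-and-project sets}, J. Phys. A 50 (2017), 154003; arXiv:1606.08831.

\bibitem{S98} M.~Schlottmann, \emph{Cut-and-project sets in locally compact abelian groups}, in: Quasicrystals and Discrete Geometry, Fields Inst. Monogr. 10, Amer. Math. Soc., 1998, 247--264.

\bibitem{S00} M.~Schlottmann, \emph{Generalized model sets and dynamical systems}, in: Directions in Mathematical Quasicrystals, CRM Monogr. Ser. 13, Amer. Math. Soc., 2000, 143--159.

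\end{thebibliography}

\end{document}
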